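\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\mf}{m_{\mathrm{faithful}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ga}{\mathbb G_a}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Polynomiality of the faithful dimension]{Polynomiality of the faithful dimension for\\ linear algebraic groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mf(\Gamma)$ be the least dimension of a faithful complex representation of a finite group $\Gamma$. Bardestani, Mallahi-Karai, Rumiantsau and Salmasian determined the shape of this invariant for the groups obtained from a nilpotent $\Z$-Lie algebra over finite fields of large characteristic. We remove both the nilpotency hypothesis and the restriction on the characteristic.

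For every affine group scheme $G$ of finite type over $\Z$ and every prime power $q=p^f$, we prove that $\mf(G(\F_q))=fg(t)+h(t)$, where $(g,h)$ is one of finitely many pairs of rational polynomials. Here $t=q$ for all but finitely many primes, and $t=p^{\lfloor f/2\rfloor}$ for the others. The pair that applies is determined by a Frobenius set containing $p$ and an arithmetic progression containing $f$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $\Gamma$, let $\mf(\Gamma)$ be the least $n$ such that $\GL_n(\C)$ contains a copy of $\Gamma$. This number is the \emph{faithful dimension} of $\Gamma$. It bounds the essential dimension $\mathrm{ed}_\C(\Gamma)$ from above, and Karpenko and Merkurjev \cite{KM} showed that the two agree on $p$-groups.

Let $\mathfrak g$ be a nilpotent $\Z$-Lie algebra with finitely generated additive group, and let $q=p^f$. Bardestani, Mallahi-Karai and Salmasian \cite{BMS} studied $\mf(\exp(\mathfrak g\otimes\F_q))$ when only one of $p$ and $f$ varies. With Rumiantsau \cite{BMRS} they then let both vary. We use their terminology. A \emph{Frobenius set} is a Boolean combination of sets of the form $\{p: P\text{ has a root modulo }p\}$, with $P\in\Z[T]$. A single positive integer counts as an arithmetic progression. Their main result \cite[Theorem 1.1]{BMRS} divides the sufficiently large primes into finitely many Frobenius sets, and $\mathbb N$ into finitely many arithmetic progressions, so that on each product of two parts
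\begin{equation}\label{eq:old}
\mf(\exp(\mathfrak g\otimes\F_q))=fg(q)
\end{equation}
for one polynomial $g$ with non-negative integer coefficients.

For large $p$, the group in \eqref{eq:old} consists of the $\F_q$-points of a unipotent group scheme. The proof of \eqref{eq:old} rests on the orbit method, which needs both unipotence and large characteristic. We show that polynomiality needs neither.

\begin{theorem}\label{thm:main}
Let $G$ be an affine group scheme of finite type over $\Z$. There are
\begin{itemize}
\item[(a)] a constant $M$,
\item[(b)] a partition $\{\mathscr P_1,\dots,\mathscr P_r\}$ of the set of all primes into Frobenius sets,
\item[(c)] a partition $\{\mathscr F_1,\dots,\mathscr F_s\}$ of $\mathbb N$ into arithmetic progressions, and
\item[(d)] polynomials $g_{ij},h_{ij}\in\Q[T]$,
\end{itemize}
such that whenever $q=p^f$ and $(p,f)\in\mathscr P_i\times\mathscr F_j$,
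\[
\mf(G(\F_q))=fg_{ij}(t)+h_{ij}(t),\qquad
t=\begin{cases}q&\text{if }p>M,\\ p^{\lfloor f/2\rfloor}&\text{if }p\le M.\end{cases}
\]
\end{theorem}

We do not assume that $G$ is connected or flat. In particular the theorem applies to any linear algebraic group over $\F_p$, which can be glued to the trivial $\Z$-group along the identity. It shows that $\sum_f\mf(G(\F_{p^f}))X^f$ is always a rational function. For unipotent $G$ it describes $\mathrm{ed}_\C(G(\F_q))$ at every prime, including those where there is no Lazard correspondence. Our proof gives no bound for $M$, and we do not treat the truncated valuation rings that also appear in \cite{BMRS}.

Each difference between our formula and \eqref{eq:old} is necessary.

\begin{example}
(a) The group $\F_q\rtimes\F_q^*$ has faithful dimension $q-1$. So $h_{ij}$ is needed.

(b) Let $G=\Ga\rtimes\mu_3$ and $q\equiv1\pmod 3$. An irreducible representation that is nontrivial on $\F_q$ has dimension $3$, and its weights span a line over $\F_p(\mu_3)$. Thus $\mf(G(\F_q))$ is $3f$ if $p\equiv1\pmod3$ and $3f/2$ otherwise. So denominators are needed.

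(c) Give $\F_q^2$ the law $(x,z)(y,w)=(x+y,z+w+xy^p)$, and let $f\ge3$ be odd. The centre is $0\times\F_q$. For $a\ne0$ the alternating form $\Tr(a(xy^p-x^py))$ has radical $\{x:ax=a^px^{p^2}\}$. Its dimension over $\F_p$ is odd and at most $2$, hence $1$. The faithful dimension is therefore $fp^{(f-1)/2}$. So polynomials in $q$ do not suffice at every prime.
\end{example}

The closest general result we know is due to Jackson \cite{Ja}: in each large characteristic, the character degrees of a smooth affine group scheme are values of finitely many polynomials. For the faithful dimension one must also know which degrees occur, with which kernels, and how best to combine an unbounded number of summands.

Here is the plan. We take two ultraproducts of finite fields that are not distinguished by Frobenius sets and arithmetic progressions, and carry an optimal faithful representation from one to the other. Section~\ref{sec:fields} sets up this comparison. Sections~\ref{sec:red} and~\ref{sec:unip} carry over a single irreducible summand. They use reduction to Heisenberg groups, as in Duflo \cite{Du} and Boyarchenko \cite{Bo}, and an idea of Sp\"ath \cite{Sp} for extending semisimple characters. Section~\ref{sec:linear} gives a numerical criterion for linear maps to have zero common kernel, using King's stability \cite{Kin} and the moment method for random cokernels (see \cite{SW}). This criterion replaces the matroid argument of \cite{BMS}. Section~\ref{sec:proof} completes the proof.

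\section{Comparing two pseudofinite fields}\label{sec:fields}

Call a set of pairs $(p,f)$ \emph{basic} if it is a finite union of products of a Frobenius set and an arithmetic progression. The basic sets form a Boolean algebra containing all finite sets.

Let $\mathcal U$ be a nonprincipal ultrafilter on the set of pairs, and let $k$ be the corresponding ultraproduct of the fields $\F_q$. From now on $p,f,q$ are the resulting nonstandard integers, and $\F_p\subseteq k$ is the ultraproduct of the prime fields. Thus $k$ has characteristic $0$ if $p$ is infinite, and characteristic $p$ otherwise. Put $t=q$ in the first case and $t=p^{\lfloor f/2\rfloor}$ in the second. Write $\Tr$ for the trace to $\F_p$, and put $\psi(x)=e^{2\pi i\Tr(x)/p}$.

Representations and subgroups are internal (ultraproducts of such objects) unless called \emph{abstract}. Words such as ``simple'', ``$p$-group'' and ``generate'' are also meant internally. The words ``finite'' and ``infinite'' keep their standard meaning, and varieties and formulas are standard. \emph{Definable} refers to the language of rings with parameters, and we allow definable quotients. We use the following facts from \cite{Ax,Kie,CDM}.

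\begin{itemize}
\item[(F1)] An isomorphism between relatively algebraically closed subfields of pseudofinite fields is an elementary map. Such subfields are also algebraically closed in the model-theoretic sense. Over large finite fields, every formula is equivalent to a Boolean combination of formulas $\exists y\,P(x,y)=0$, with $y$ a single variable.
\item[(F2)] A nonempty definable subset of $k^n$ has $(\mu+O(q^{-1/2}))q^d$ elements, where $\mu\in\Q_{>0}$ and $d$ is the dimension of its Zariski closure. The pair $(\mu,d)$ depends definably on the parameters. The set is the image of the $k$-points of a variety under a morphism.
\end{itemize}

Theorem~\ref{thm:main} is an arithmetical statement, so, as in \cite{AK}, we may assume the continuum hypothesis. Then our infinite ultraproducts are saturated of cardinality $\aleph_1$.

Let $\mathcal U'$ be an ultrafilter containing the same basic sets as $\mathcal U$, with associated objects $k',p',f',q',t'$. Then $f$ and $f'$ satisfy the same formulas of Presburger arithmetic.

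\begin{lemma}\label{lem:j}
There are a countable relatively algebraically closed subfield $k_0\subset k$ and a partial elementary map $j:k_0\to k'$ with the following properties.
\begin{itemize}
\item[(a)] In characteristic $0$, $k_0=k\cap\overline\Q$. The map $j$ extends to an isomorphism between the relative algebraic closures of $\F_p$ in $k$ and of $\F_{p'}$ in $k'$, taking $\F_p$ onto $\F_{p'}$.
\item[(b)] In characteristic $p$, $k_0$ is an elementary subfield. Every isomorphism $k\to k'$ extending $j$ extends to an isomorphism of algebraic closures that carries $x\mapsto x^q$ to $x\mapsto x^{q'}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The same integer polynomials have roots in $\F_p$ and $\F_{p'}$. These fields are therefore isomorphic, by (F1) and saturation. Their relative algebraic closures are the unions of their finite extensions of degree dividing $f$ and $f'$ respectively. Since $f$ and $f'$ have the same finite divisors, the isomorphism extends. Restrict it to $k_0$ and apply (F1).

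(b) Take any countable elementary subfield $k_0$. The two Frobenius maps agree on the standard algebraic closure of $\F_p$. By the Chebotarev theorem for varieties over $\F_p$, every finitely generated Frobenius-stable subfield of $\overline{k_0}$ has a Frobenius-equivariant embedding in $\overline{k'}$. By saturation, so does $\overline{k_0}$. Let $j$ be its restriction to $k_0$. Its image is relatively algebraically closed, so (F1) applies. The last assertion follows from $\bar k=k\otimes_{k_0}\overline{k_0}$.
\end{proof}

An isomorphism $k\to k'$ extending $j$ is called \emph{admissible}. By saturation, any tuple can be sent by an admissible isomorphism to any tuple with the corresponding type over $j(k_0)$. Fix an admissible isomorphism, and write $X'$ for the image of a definable object $X$. Two nonstandard numbers $a,a'$ \emph{match} if $a=c(t)$ and $a'=c(t')$ for some $c\in\Q(T)$. If $a$ is an integer, division with remainder shows that $c$ is a polynomial.

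\begin{lemma}\label{lem:groups}
Let $H\le\GL_n(k)$ be definable, with Zariski closure $\mathbf H$.
\begin{itemize}
\item[(a)] The index of $H$ in $\mathbf H(k)$ is finite, and $|H|$ matches $|H'|$.
\item[(b)] The terms $\gamma_i(H)$ of the abstract lower central series are definable.
\item[(c)] Let $H$ be a $p$-group and $\lambda$ a linear character of $H$. In characteristic $0$, $H=\mathbf H(k)$ and $\lambda=\psi\circ\lambda_0$ for an algebraic homomorphism $\lambda_0:\mathbf H\to\Ga$. In characteristic $p$, $\lambda$ has finite image and definable fibres.
\end{itemize}
\end{lemma}

In (c) we put $\lambda'=\psi'\circ\lambda_0'$ in characteristic $0$, and $\lambda'(x')=\lambda(x)$ in characteristic $p$.

\begin{proof}
(a) The first claim follows from (F2). The order of $\mathbf H^\circ(k)$ is a polynomial in $q$. This polynomial depends only on the dimension, the root datum of the reductive quotient, and the cyclic group through which the Galois group acts on it.

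(b) For large $m$, the set $Y$ of products of $m$ commutators of weight $i$ or their inverses is Zariski dense in $\gamma_i(\mathbf H)$. By (F2), $\gamma_i(H)$ contains only boundedly many disjoint translates of $Y$. It is therefore a finite union of translates of $YY^{-1}$.

(c) In characteristic $0$ the group $\mathbf H$ is unipotent, and the claims follow from (a) and the exponential map. In characteristic $p$ the exponent of $H$ is finite. So it suffices to show that if $\mathbf P$ is connected unipotent, then every subgroup $P$ of finite index in $\mathbf P(k)$ is definable.

We first show, by induction on $\dim\mathbf P$, that every homomorphism $\beta:\mathbf P(k)\to\F_p$ equals $\Tr\circ\, b$ for a regular function $b$. Choose a connected normal subgroup $\mathbf N$ with quotient $\Ga$, and a section $s:\Ga\to\mathbf P$ of varieties. Write $g(x)=\beta(s(x))=\sum_{i<q}a_ix^i$. The induction hypothesis for $\mathbf N$ gives
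\[
g(x+y)-g(x)-g(y)=\Tr c(x,y),
\]
where $c$ is a polynomial of degree at most some finite $D\ge1$. Compare monomials. If $i>0$ and $a_i\ne0$, then $i\equiv dp^m\pmod{q-1}$ for some $1\le d\le D$ and some $m$. Choose $\theta$ with $\Tr\theta=1$. Then $g=\Tr(\theta g)$ is the trace of a polynomial of degree at most $D$, which completes the induction.

Now use induction on the index of $P$. If $P$ is proper, it lies in the kernel of some $\beta=\Tr\circ\, b\neq 0$ with $b(1)=0$. The cover $z^p-z=b(xy)-b(x)-b(y)$ has $p$ rational points over every rational point of $\mathbf P^2$, so it splits by the Lang--Weil estimate. Let $z=c(x,y)$ be the section with $c(1,1)=0$. By connectedness $c$ is a cocycle, and it makes $\mathbf P_1=\{(x,z):z^p-z=b(x)\}$ a unipotent group. Since $\mathbf P_1(k)$ maps onto $\ker\beta$, the preimage of $P$ in $\mathbf P_1^\circ(k)$ has smaller index, and is definable. Its image is a definable subgroup of finite index in $P$.
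\end{proof}

The next two lemmas are in the spirit of \cite{Ko}; see also \cite{PS}.

\begin{lemma}\label{lem:cosets}
A definable set $X\subseteq k^m$ is covered by finitely many cosets $x_i+K_i$ of definable additive subgroups with the following properties, which also hold for their images in $k'$.
\begin{itemize}
\item[(a)] Every element of $K_i$ is a sum of boundedly many elements of $X-X$.
\item[(b)] If $f$ is infinite and $K\le K_i$ has finite $\F_p$-codimension, then $X$ meets every coset of $K$ in $x_i+K_i$.
\item[(c)] In characteristic $0$ the cosets are affine subspaces, defined over $k_0$ if $X$ is.
\end{itemize}
\end{lemma}

\begin{proof}
By (F2), $X$ is a finite union of images $X_i$ of sets $Y_i(k)$, with $Y_i$ smooth and absolutely irreducible. Take $x_i\in X_i$. Let $K_i$ be the annihilator of the additive characters that are constant on $X_i$. By the Weil--Deligne bound, every other character has mean $O(q^{-1/2})$ over $Y_i(k)$. In characteristic $p$ the group $K_i$ is definable because $\Tr$ is. In characteristic $0$ the bound applies to every linear form that is nonconstant on $X_i$, so $x_i+K_i$ is the affine span of $X_i$.

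Fourier inversion on $K_i$ gives (a). On $K_i/K$, whose order is $o(q^{1/2})$, it gives (b). For (c), keep only the maximal affine subspaces. They are affine spans of irreducible components of the Zariski closure of $X$. So they have finite orbits under $\mathrm{Aut}(k/k_0)$, and (F1) applies.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $k$ has characteristic $p$. Let $X_i(b)$ be finitely many families of sets defined without parameters, and put $S(b)=q^{-d/2}\sum_i\epsilon_i|X_i(b)|$, with $d\in\Z$ and $\epsilon_i\in\overline\Q$. Suppose that $S$ takes only finitely many values as $b$ ranges over all large finite fields of characteristic $p$. Then $S$ has definable fibres over $k$, and $S(b')=S(b)$.
\end{lemma}

\begin{proof}
For nonzero polynomials of bounded degree, the indicator of having a root is a polynomial in the number of roots. So by (F1), $|X_i(b)|$ is a rational combination of numbers of points in fibres of morphisms. Apply the Grothendieck trace formula. On each piece of a stratification of the parameter space, $S(b)$ is the value of a continuous $\ell$-adic class function on the fundamental group at the Frobenius element of $b$. Frobenius elements over large fields are dense. Hence this function has finite image and factors through a finite quotient. The Frobenius class of $b$ in a finite Galois cover is definable from a parameter coding $x\mapsto x^q$ on a finite extension of $k$. It is preserved by Lemma~\ref{lem:j}(b).
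\end{proof}

\section{Representations of reductive groups}\label{sec:red}

The \emph{scalar part} of a representation is the subgroup that acts by scalars, together with the character by which it acts. A representation is \emph{lean} if no nonzero representation of smaller dimension has the same scalar part. A group is \emph{large} if it is a finite product of infinite nonabelian simple groups. In this section we prove the following.

\begin{proposition}\label{prop:red}
Let $\mathbf R$ be a linear algebraic $k$-group with $\mathbf R^\circ$ reductive. Let $R$ be a definable group with a definable homomorphism to $\mathbf R(k)$ whose kernel is finite and whose image has finite index. Let $\tau$ be a lean irreducible representation of $R$, and $N_0$ a finite normal subgroup. Then $R'$ has a representation $\tau'$ of matching dimension, with the same character on $N_0\cong N_0'$, such that a large definable normal subgroup $N$ acts trivially in $\tau$ if and only if $N'$ acts trivially in $\tau'$.
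\end{proposition}

\begin{lemma}\label{lem:ab}
Let $J$ be a definable group with a definable abelian normal subgroup $B$ of finite index. Let $\sigma$ be an irreducible representation of $J$, and $Y$ a finite set of elements of finite order. Then $J'$ has a representation with the same dimension and the same traces on $Y$.
\end{lemma}

\begin{proof}
By Clifford's theorem and the formula for induced characters, we may assume that $B$ acts by scalars. Dividing by $[J,B]$, we may assume that $B$ is central. Let $J_0$ be the abstract group generated by $Y$ and a transversal of $B$, and identify it with its image in $J'$. Its torsion elements form a finite group $T$, and $J_0/T$ is free abelian.

By the Nullstellensatz, $\sigma|_{J_0}$ specializes to a standard complex representation $\sigma_0$ with the same traces on $T$, in which $J_0\cap B$ acts by a character $\beta_0$. Extend $\beta_0|_{T\cap B}$ to an internal character $\beta$ of $B'$. By divisibility, the character $\beta/\beta_0$ of $J_0\cap B$ extends to a character $\nu$ of $J_0/T$. Then $xb\mapsto\nu(x)\beta(b)\sigma_0(x)$, for $x\in J_0$ and $b\in B'$, is the required representation.
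\end{proof}

Let $L$ be the group of $k$-points of a simply connected $k$-simple group, and let $\mathcal A$ be its group of $k$-automorphisms. Write $L=\mathbf S^F$, where $\mathbf S$ is a pinned absolutely simple group, $F=F_q^r\phi$, and $\phi$ is a diagram automorphism. Let $\mathbf T$ be the torus of the pinning and $Z$ the group of geometric points of the centre. Put
\[
\tilde{\mathbf S}=(\mathbf S\times\mathbf T)/Z,\qquad \tilde L=\tilde{\mathbf S}^F,\qquad L^\sharp=\{g\in\mathbf S:g^{-1}F(g)\in Z\}.
\]
The centre $\tilde{\mathbf Z}\cong\mathbf T$ of $\tilde{\mathbf S}$ is connected. By Lang's theorem, $\tilde L\tilde{\mathbf Z}=L^\sharp\tilde{\mathbf Z}$ and $L^\sharp/L\cong Z$. Let $D$ be generated by $F_q$ and the diagram automorphisms commuting with $\phi$. Then $\mathcal A=(L^\sharp/Z)\rtimes D|_L$. An irreducible representation of $L$ is \emph{semisimple} if it lies under a semisimple character of $\tilde L$.

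\begin{lemma}\label{lem:simple}
Let $\rho$ be a unipotent or semisimple irreducible representation of $L$. There is a definable group $\mathcal G$ that contains $L$ as a normal subgroup of finite index and induces on $L$ exactly the stabilizer $\mathcal A_\rho$, with the following property. The representation $\rho$ extends to a representation $\hat\rho$ of $\mathcal G$, and $\mathcal G'$ has a representation $\hat\rho'$ of matching dimension, irreducible on $L'$, such that the finite group $C_{\mathcal G}(L)$ acts by the same scalars in both.
\end{lemma}

\begin{proof}
A unipotent character extends to its stabilizer in the automorphism group. It is fixed by diagonal and field automorphisms, and the degree polynomials and the action of diagram automorphisms do not depend on $q$. See \cite{Lu} and \cite[Theorems 2.4 and 2.5]{Ma}. So for unipotent $\rho$ we take for $\mathcal G$ its stabilizer in $L^\sharp\rtimes D|_{L^\sharp}$, and inflate extensions from $\mathcal A_\rho$ and $\mathcal A_\rho'$. Now let $\rho$ be semisimple.

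\emph{Step 1: parameters.} Let $W$ be the Weyl group, $X$ the character lattice of $\mathbf T$, and $Q\subseteq X$ the annihilator of $Z$. Put $X_{(p)}=X\otimes\Z_{(p)}$, and fix an embedding $\eta:\overline\F_p^{\,*}\to\C^*$. We claim that the irreducible representations of $L^\sharp$ lying over semisimple ones correspond bijectively to the pairs
\begin{equation}\label{eq:par}
(x,\mu)\in (X_{(p)}/Q)/W\times X/Q\quad\text{with}\quad Fx=x+\mu .
\end{equation}

The character lattice of $\tilde{\mathbf S}$ is $\tilde X=\{(\mu_1,\mu_2)\in X^2:\mu_1-\mu_2\in Q\}$. The semisimple characters of $\tilde L$ correspond to the $F$-stable $W$-orbits in $\tilde X_{(p)}/\tilde X$ \cite[\S\S5, 10]{DL}. Lift $x$ and $\mu$, and take the orbit of $(x,(F-1)^{-1}\mu)$. Its representation has central character $\eta\circ\mu$. Extend it to $\tilde L\tilde{\mathbf Z}$ by $\eta\circ\mu$, and restrict to $L^\sharp$.

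Changing $\mu$ by an element of $Q$ twists by a character of $\tilde{\mathbf S}/\mathbf S$, which does not affect the restriction. For fixed $\mu$, the restriction determines the representation of $\tilde L$, and hence $x$. So the map is well defined and injective. For $y\in X$, the pair
\begin{equation}\label{eq:twist}
(x+y,\ \mu+(F-1)y)
\end{equation}
gives the same representation of $\tilde L$, and twists that of $L^\sharp$ by $g\mapsto\eta(y(g^{-1}F(g)))$. All characters of $L^\sharp/L$ have this form, so the map is surjective.

The correspondence is $D$-equivariant, and $Z$ acts by $\eta\circ\mu$. The degree is a polynomial in $q$, determined by the stabilizer in $W$ of a representative $x$ and by the twist of that stabilizer defined by any $w$ with $Fx=wx+\mu$.

\emph{Step 2: the extension.} Let $\rho^\sharp$ be an irreducible representation of $L^\sharp$ over $\rho$, on a space $V$. Let the group $\Omega$ of $|Z|$-th roots of unity act on $V$ by scalars. Consider the automorphisms $(g,z)\mapsto(dg,\nu(g)z)$ of $L^\sharp\times\Omega$, where $d\in D$ and $\nu$ is a character of $L^\sharp/L$. Let $\mathcal S$ be the finite group of those that fix the class of $V$. Each element of $\mathcal S$ has an intertwiner $I\in\GL(V)$, unique up to a scalar.

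We normalize $I$ using Gelfand--Graev characters, following the idea of \cite[Remark 3.4]{Sp}. Let $U\le L$ be the maximal unipotent subgroup given by the pinning. For a $\phi$-stable set $J$ of simple roots, put $\psi_J(u)=\psi(\sum_{\alpha\in J}u_\alpha)$, with the trace taken from $\F_{q^r}$. The group $D$ permutes these characters of $U$. The Alvis--Curtis dual of the Gelfand--Graev character is
\[
\sum_J(-1)^{|J/\phi|}\,\mathrm{Ind}_U^L\psi_J .
\]
The restriction $V|_L$ is multiplicity free, and exactly one of its constituents, say $\rho_0$, occurs in this virtual character. It occurs with multiplicity $\pm1$. See \cite[Chapter 12]{DM} and \cite[Remark 3.4]{Sp}.

Let $V^+$ and $V^-$ be the sums of the $\psi_J$-eigenspaces with $|J/\phi|$ even and odd respectively. Each $I$ preserves both, and $\dim V^+-\dim V^-=\pm1$. So there is a unique normalization with $\det(I|_{V^+})=\det(I|_{V^-})$, and the normalized operators form a representation of $\mathcal S$. They preserve the space of $\rho_0$. If $d|_L=1$, then $I$ is scalar on each constituent, and the normalization forces it to be the identity on $\rho_0$.

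Thus $\rho_0$ extends to $\mathcal G=(L^\sharp_{\rho_0}\times\Omega)\rtimes\mathcal S$. By Clifford theory, $L^\sharp_{\rho_0}$ is the common kernel of the $\nu$ that occur in $\mathcal S$ with $d=1$. If $gd$ fixes $\rho_0$, then $d$ changes $\rho^\sharp$ by a character of $L^\sharp/L$. So $d$ occurs in $\mathcal S$, and $g$ fixes $\rho_0$. Hence $\mathcal G$ induces $\mathcal A_{\rho_0}$. The group $\mathcal G$, and the scalars by which $C_{\mathcal G}(L)$ acts, depend only on $\mathcal S$ and $\eta\circ\mu$. Since $\rho$ is an $L^\sharp$-conjugate of $\rho_0$, it remains to find a parameter over $k'$ with the same $\mathcal S$, central character and degree polynomial.

\emph{Step 3: passage to $k'$.} Identify $X_{(p)}/Q$ with $Q\otimes\overline\F_p^{\,*}$. By \eqref{eq:par}, $x$ is then a point of a torus over a finite extension of $k$. Extend the admissible isomorphism to $\bar k$, and use it to transport $(x,\mu)$. Choose the identifications over $k'$ compatibly on the $|Z|$-th roots of unity. In characteristic $p$, Lemma~\ref{lem:j}(b) shows that all relations are preserved.

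In characteristic $0$, keep the notation $F$ for the transported map. On a large finite extension, the true Frobenius over $k'$ is $F^a$, with $a$ prime to the order of $F$. Put $u=1+F+\dots+F^{a-1}$. For $g\in (L^\sharp)'$ we have $g^{-1}F^a(g)=u(g^{-1}F(g))$, so $u$ is invertible on $Z$. The pair $(x,u\mu)$ is a parameter for $F^a$. By \eqref{eq:twist} it has the same stabilizer in $X/Q\rtimes D$. It has the same degree polynomial, because the two twists generate the same cyclic group.

The only change is that the pairing $\eta(y(z))$ is replaced by $\eta(y(uz))$, both in the central character and in the twists. If $Z$ is cyclic, then $u$ is a power map, and we compensate by changing $\eta$ over $k'$. Otherwise $Z\cong(\Z/2)^2$. Then the subring $\F_2[F]$ of $\mathrm{End}(Z)$ is $\F_2$, $\F_2[\epsilon]/(\epsilon^2)$ or $\F_4$, and its unit $u$ is a power $F^b$. We compensate by applying the central element $F^{-b}$ of $D$ to the parameter.
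\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Now let $L=\prod L_i$ be the group of $k$-points of the simply connected cover of $[\mathbf R^\circ,\mathbf R^\circ]$, split into its $k$-simple factors. Each $L_i$ is infinite and quasisimple, with trivial Schur multiplier. So $L\to\mathbf R(k)$ lifts uniquely to $\iota:L\to R$. This map is definable, since every element of $L$ is a product of boundedly many commutators by Lemma~\ref{lem:groups}(b) and saturation. The group $R$ acts on $L$ by $k$-automorphisms, and $\iota$ is equivariant.

Let $\rho=\bigotimes\rho_i$ be a constituent of $\tau\circ\iota$. We claim that each $\rho_i$ is unipotent or semisimple. Suppose that some $\rho_i$ is neither. By Lusztig's degree formula \cite{Lu}, a semisimple representation in the same series has dimension smaller by an infinite factor, because nontrivial unipotent characters have infinite degree. It is nontrivial and has the same central character.

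Let $L_+$ be the product of the factors that act nontrivially in $\tau$. The normal subgroup $R_1=\iota(L_+)C_R(L_+)$ has finite index and contains every element that is scalar in $\tau$. In a constituent of $\tau|_{R_1}$, replace $\rho_i$ by that semisimple representation. This does not change its scalar part. Inducing to $R$ gives a smaller representation with the scalar part of $\tau$, a contradiction.

Identify $(L_i,\rho_i)$ with $(L_j,\rho_j)$ whenever they are related by a $k$-isomorphism. Taking wreath products and direct products extends Lemma~\ref{lem:simple} to $(L,\rho)$, and gives $\mathcal G$, $\hat\rho$ and $\hat\rho'$. Let $J$ be the fibre product of $R_\rho$ and $\mathcal G$ over $\mathrm{Aut}(L)$, with $L$ embedded diagonally. The representation $\tau$ is induced from $R_\rho$. By Gallagher's theorem, the inducing representation pulls back to $\hat\rho\otimes\sigma$ on $J$, where $\sigma$ is an irreducible representation of $J/L$.

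The preimage in $R$ of the central torus of $\mathbf R^\circ$ is finitely generated and has finite derived subgroup. Its centre therefore has finite index in it, and gives a definable abelian normal subgroup of finite index in $J/L$. The finite normal subgroup $N_0$ acts trivially on $L$. Apply Lemma~\ref{lem:ab} to $\sigma$ and the image of $N_0\times C_{\mathcal G}(L)$, obtaining $\sigma'$. Then $\hat\rho'\otimes\sigma'$ descends to $R_\rho'$. Let $\tau'$ be the induced representation. It has the required dimension and character on $N_0'$.

Finally, a large normal subgroup of $R$ is the image of a product of some of the $L_i$. It acts trivially in $\tau$ exactly when the corresponding $\rho_i$ have dimension one. The same holds over $k'$, and these dimensions match.
\end{proof}

\section{Removing the unipotent radical}\label{sec:unip}

Call a representation \emph{minimal} if no nonzero representation of smaller dimension has the same kernel. The summands of a faithful representation of least dimension are minimal. So is any representation that induces a minimal one.

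\begin{proposition}\label{prop:one}
Let $H\le\GL_n(k)$ be definable, with a definable normal $p$-subgroup $A$. Let $N_1,\dots,N_r$ be definable normal subgroups, each finite or large, and each without nontrivial normal $p$-subgroups. Let $\chi$ be a minimal irreducible representation of $H$ in which $A$ acts by a character $\lambda$. Then $H'$ has a representation $\chi'$ of matching dimension in which $A'$ acts by $\lambda'$, and in which $N_j'$ acts nontrivially whenever $N_j$ acts nontrivially in $\chi$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a Heisenberg group.} Write $\chi=\mathrm{Ind}_{H_1}^H\chi_1$, with $H_1$ definable of least dimension. Then $A\subseteq H_1$. Let $\mathbf U$ be the unipotent radical of the Zariski closure of $H_1$. Let $E$ be a definable normal $p$-subgroup of $H_1$ that contains $A$ and a subgroup of finite index in $\mathbf U(k)$. Make these choices so that the nilpotency class $c$ of $\chi_1(E)$ is least.

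Suppose that $B\le E$ is definable and normal in $H_1$, and that $\chi_1(B)$ is abelian. By Lemma~\ref{lem:groups}(c), the stabilizer $H_2$ of a weight of $B$ is definable. By Clifford's theorem we may pass to $(H_2,E\cap H_2)$, after which $B$ acts by scalars. The index of $H_2$ is finite by the choice of $H_1$, so $\mathbf U$ does not change.

If $c\ge3$, doing this with $B=\gamma_{c-1}(E)$ lowers $c$. Hence $c\le2$. Doing it with $B=[E,E]$, we may assume that $[E,E]$ acts by scalars. Then $C=\{x\in E:\chi_1([x,E])=1\}$ is definable by Lemma~\ref{lem:groups}(c), and we may likewise assume that $C$ acts by a character $\gamma$. These two steps do not change $E$.

Now $V=E/C$ is abelian, and $\gamma([x,y])$ is a nondegenerate pairing on it. So $E$ has a unique irreducible representation $\pi$ over $\gamma$. It has dimension $|V|^{1/2}$, and its character vanishes outside $C$. Define $\pi'$ from $\gamma'$ in the same way.

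\emph{Step 2: extending $\pi$.} We construct a definable central extension $\tilde H$ of $H_1$ by a finite group, and representations $\omega$ of $\tilde H$ and $\omega'$ of $\tilde H'$, with three properties. The central kernel acts by the same scalars in both. The group $E$ lifts definably to a normal subgroup on which they are $\pi$ and $\pi'$. Each $N_j$ contained in $H_1$ lifts definably to a normal subgroup on which they are trivial. Note that such an $N_j$ meets $E$ trivially and hence centralizes it.

In characteristic $0$ we have $E=\mathbf U(k)$, and a Levi decomposition gives $H_1=H_{\mathrm{red}}\ltimes E$. Write $\gamma=\psi\circ\gamma_0$. If $V\ne 0$, then $E/\ker\gamma_0$ is a Heisenberg group over $k$. The reductive factor preserves a complement to the centre of its Lie algebra, so it acts through $\mathrm{Sp}(V)$. Take $\tilde H=H_1$ and the Weil representations \cite{Ge}. If $V=0$, extend $\gamma$ trivially on $H_{\mathrm{red}}$. In both cases the centralizer of $E$ is $C_{H_{\mathrm{red}}}(E)\times Z(E)$. Each $N_j\subseteq H_1$ lies in the first factor, which acts trivially.

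In characteristic $p$ a central extension can be necessary; compare \cite{GH}. Take $\pi$ unitary, and let $\gamma^{p^a}=1$. For $h\in H_1$ and $u\in E$, put
\[
T(h,u)=\bigl(|V|\,|V^h|\bigr)^{-1/2}\sum_{v\in E/C}\pi(hvh^{-1}\cdot u\cdot v^{-1}),
\]
where $V^h$ is the group of fixed points. Then $T(h,u)\pi(x)=\pi(hxh^{-1})T(h,u)$. If $I_h$ is any invertible operator with this property, then $T(h,u)$ is a positive multiple of $\tr(I_h^{-1}\pi(u))I_h$. So it is nonzero for some $u$. Grouping the terms by cosets of $V^h$ shows that it is nonzero exactly when $\gamma(hvh^{-1}uv^{-1}u^{-1})=1$ for all $v\in V^h$, and that it is then unitary. For nonzero operators we get
\[
T(h_1,u_1)\,T(h_2,u_2)=\kappa\, T(h_1h_2,u_3),\qquad|\kappa|=1 .
\]

Taking traces expresses $\kappa$ as a sum of values of $\gamma$ over a definable set, divided by the square root of a product of orders of definable $p$-groups. So $\kappa^2\in\Z[\mu_{p^a},1/p]$. The only prime over $p$ is fixed by complex conjugation. Hence $\kappa^2$ is an algebraic integer all of whose conjugates have absolute value one, and $\kappa^{4p^a}=1$.

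This argument applies in every large finite field of characteristic $p$, to all parameters for which the same formulas define such a configuration. By (F2), the parameters split into finitely many definable pieces on which the denominator is a constant times $q^{d/2}$. By Lemma~\ref{lem:count}, $\kappa$ is a definable function, and it is preserved by the admissible isomorphism. Hence
\[
\tilde H=\{(h,zT(h,u)):T(h,u)\ne0,\ z^{4p^a}=1\}
\]
is a definable group, and $\tilde H'$ is the group built in the same way from $\pi'$. Let $\omega$ and $\omega'$ be the second projections. We lift $x\in E$ using $T(x,x)=\pi(x)$, and $h\in N_j$ using $T(h,1)=1$.

\emph{Step 3: conclusion.} By Gallagher's theorem $\chi_1=\omega\otimes\tau$, where $\tau$ is irreducible and trivial on $E$. Regard $\tau$ as a representation of $R=\tilde H/(E\cap\mathbf U)$. It is lean, because the kernel of $\omega\otimes\tau$ depends on $\tau$ only through its scalar part. Apply Proposition~\ref{prop:red}, with $N_0$ generated by the central kernel and the images of $E$ and of the finite $N_j\subseteq H_1$. Then $\omega'\otimes\tau'$ descends to $H_1'$. Let $\chi'$ be the induced representation. The dimensions match by Lemma~\ref{lem:groups}(a). The assertions about $A'$ and the $N_j'\subseteq H_1'$ hold by construction, and any other $N_j'$ acts nontrivially in every representation induced from $H_1'$.
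\end{proof}

\section{Linear maps with zero common kernel}\label{sec:linear}

A \emph{system} consists of finite-dimensional $\F_p$-spaces $V$, $K_c$ and $D_c$ for $1\le c\le s$, bilinear maps $K_c\times V\to D_c$, and multiplicities $n_c$. A \emph{solution} is a choice of $n_c$ elements of each $K_c$ such that no nonzero vector of $V$ is killed by all of them. For a family $B$ of subspaces $B_c\subseteq D_c\oplus D_c$, put
\[
V(B)=\{v\in V\oplus V:K_cv\subseteq B_c\text{ for all }c\},\qquad
\theta(B)=\sum_cn_c\dim B_c-\dim V(B).
\]
A solution embeds $V(B)$ in $\bigoplus_cB_c^{n_c}$, and so forces $\theta(B)\ge0$. We need a partial converse.

\begin{lemma}\label{lem:solve}
Given $s$ and the dimensions of the $D_c$, there is a constant $C$, independent of $p$, with the following property. A system has a solution if every $n_c\ge C$ and every $\theta(B)$ is either zero or at least $C$.
\end{lemma}

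\begin{proof}
Otherwise an ultraproduct gives a system without solution in which every $n_c$ is infinite and every $\theta(B)$ is zero or positive infinite.

\emph{Step 1: stability.} Keep the $K_c$ and $n_c$ fixed. The pairs $(V,D)$, with their bilinear maps, form an abelian category on which $\theta(V,D)=\sum n_c\dim D_c-\dim V$ is additive. Call an object \emph{semistable} if $\theta\ge0$ on its subobjects, and \emph{tight} if moreover its own value of $\theta$ is zero. Our object $R$ is semistable. As in \cite{Kin}, the tight objects form an abelian category. They have finite length, since a tight object with $D=0$ is zero.

Within semistable objects, the subobjects with finite $\theta$ are closed under sums, intersections and images, by additivity. A tight subobject contains every subobject whose $D$-part lies in its own. Let $R_0$ be the largest tight subobject of $R$, and let $S_1,\dots,S_m$ be its distinct tight composition factors.

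We claim that in a finite direct sum $S=\bigoplus_iS_{(i)}$ of copies of the $S_j$, every subobject $U$ with finite $\theta$ lies in a tight subobject with the same $D$-part. For at most two summands this follows from the hypothesis, since $S$ is then a tight subquotient of $R\oplus R$. In general, let $J$ be a maximal set of summands such that the $D$-parts of $U$ and $S_J$ meet trivially. For $i\notin J$, the subobject $(U+S_J)\cap S_{(i)}$ has finite $\theta$ and nonzero $D$-part, hence full $D$-part. So the $D$-part of $U$ is the graph of a map $\varphi:D_{J^c}\to D_J$.

Intersect $U$ with $S_{(i)}\oplus S_J$ and project to $S_{(i)}\oplus S_{(j)}$, for $j\in J$. The case of two summands shows that the graph of the entry $\varphi_{ji}$ is the $D$-part of a tight subobject. That subobject projects isomorphically to $S_{(i)}$. So $\varphi$ comes from a morphism, whose graph proves the claim.

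\emph{Step 2: a random choice.} Choose all the elements uniformly and independently. A vector $v$ with $K_cv=B_c$ is killed with probability $p^{-\sum n_c\dim B_c}$. The number of possible $B$ is at most a finite power of $p$. So in any of the objects above, the vectors that lie in no subobject with finite $\theta$ contribute infinitesimally to the expected number of killed vectors. In particular, outside an event of infinitesimal probability, every killed vector of $R$ lies in $R_0$. It suffices to show that, with non-infinitesimal probability, no nonzero vector of any $S_j$ is killed.

The ring $E_j=\mathrm{End}(S_j)$ is a field, of order $Q_j$ say. It acts faithfully on the $D$-part. Let $d_j$ be the $E_j$-dimension of the killed subspace of $S_j$. Consider vectors of $S=\bigoplus S_j^{a_j}$ whose components in $S_j$ are independent over $E_j$ for each $j$. These are the vectors that lie in no proper tight subobject. By Step 1, those that do not generate the whole $D$-part contribute infinitesimally. The vectors that do generate it are all but an infinitesimal proportion of the vectors of $S$, by semistability and because every $n_c$ is infinite. Since $\theta(S)=0$, each is killed with probability equal to the reciprocal of the total number of vectors. In terms of Gaussian binomial coefficients,
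\begin{equation}\label{eq:moments}
\mathbb E\prod_j\binom{d_j}{a_j}_{Q_j}=(1+o(1))\prod_j|\GL_{a_j}(E_j)|^{-1}.
\end{equation}

If $p$ is infinite, the first moments show that each event $d_j>0$ has infinitesimal probability. If $p$ is finite, so are the $Q_j$. Since all moments are bounded, the standard part of the distribution of $(d_j)$ is a probability measure with the moments \eqref{eq:moments}. The indicator of $d=0$ is $\sum_a(-1)^aQ^{a(a-1)/2}\binom da_Q$. The resulting series converges absolutely in expectation. By Euler's identity, the probability that all $d_j$ vanish is
\[
\prod_j\sum_{a\ge0}\frac{(-1)^aQ_j^{a(a-1)/2}}{|\GL_a(E_j)|}=\prod_j\prod_{i\ge1}(1-Q_j^{-i})>0.\qedhere
\]
\end{proof}

Conversely, a solvable system can be brought into this form by fixing finitely many elements.

\begin{lemma}\label{lem:clean}
Consider an internal system that has a solution. Suppose that $s$ and the $\dim D_c$ are finite, that all $n_c$ are infinite, and that $\theta$ takes finitely many values. Then there are a subspace $V_0\subseteq V$ of finite dimension and finitely many elements of each $K_c$, say $s_c$, with zero common kernel on $V_0$, such that in the system
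\[
V/V_0,\qquad K_c^\flat=\{x\in K_c:xV_0=0\},\qquad n_c-s_c,
\]
every value $\theta^\flat(B)$ is zero or positive infinite.
\end{lemma}

\begin{proof}
View the solution as linear maps $x_c:\F_p^{n_c}\to K_c$. Let $P_c\subseteq\F_p^{n_c}$ be the common kernel of $b$ random linear forms. The image of $V(B)$ in $\bigoplus\mathrm{Hom}(\F_p^{n_c},B_c)$ has an annihilator of dimension $\theta(B)$. The restriction map $V(B)\to\bigoplus\mathrm{Hom}(P_c,B_c)$ is onto unless a nonzero element of this annihilator lies in $\bigoplus P_c\otimes B_c^*$. That has probability at most $p^{\theta(B)-b}$. So for large finite $b$, some choice makes the map onto for every $B$ with $\theta(B)$ finite.

Let $s_c$ be the codimension of $P_c$, and let $V_0$ be the common kernel of the $x_c(P_c)$. Bases of complements of the $P_c$ supply the required elements. The new system has a solution, so $\theta^\flat\ge0$. If $\theta(B)$ is finite, surjectivity gives $\theta^\flat(B)=0$. Finally $\theta^\flat(B)-\theta(B)$ is always finite, since $V_0$ has finite dimension and each $K_c^\flat$ has finite codimension.
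\end{proof}

\section{Polynomiality along all prime powers}\label{sec:proof}

Put $\Gamma=G(k)$ and $\Gamma'=G(k')$. Theorem~\ref{thm:main} will follow from the next statement.

\begin{proposition}\label{prop:compare}
There are $g,h\in\Q[T]$ with $\mf(\Gamma)=fg(t)+h(t)$ and $\mf(\Gamma')\le f'g(t')+h(t')$.
\end{proposition}

Let $\mathbf G\le\GL_n$ be the reduced fibre of $G$ over $\Q$ or $\F_p$, according to the characteristic of $k$. Let $\mathbf U$ be its unipotent radical, $\mathbf Z$ the largest central torus of $\mathbf G^\circ$, and $Z=\mathbf Z(k)$. Fix a positive integer $e$, sufficiently divisible in terms of $\mathbf G$.

The largest normal $p$-subgroup of $\Gamma$ contains $\mathbf U(k)$ with finite index, so it is definable. Let $A$ be the group of elements of order dividing $p$ in its centre. It contains every minimal normal $p$-subgroup of $\Gamma$. It is $k_0$-definably isomorphic to $k^m\times\F_p^{m_1}$, with $m_1=0$ in characteristic $0$. Using $\psi$, we identify its character group $W$ with the same set. Then $\Gamma$ acts definably on $W$. By a \emph{weight} we now mean a character of $A$ occurring in a representation.

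\begin{lemma}\label{lem:socle}
Apart from subgroups of $A$, and $\ell$-subgroups of $Z$ with $\ell\nmid e$, the group $\Gamma$ has finitely many minimal normal subgroups $N_1,\dots,N_r$. Each is definable, and is finite or large. The corresponding list for $\Gamma'$ is $N_1',\dots,N_r'$.
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal $\ell$-subgroup with $\ell\ne p$. Then $\Gamma$ permutes the eigenspaces of $N$ in the defining representation. So a subgroup of finite index centralizes $N$, and $N\subseteq C_{\mathbf G}(\mathbf G^\circ)$ by Zariski density. This centralizer has a central subgroup of finite index which is the product of $\mathbf Z$ and a unipotent group. If $\ell\nmid e$, then $N\subseteq Z$. If $\ell\mid e$, the centralizer has only finitely many elements of order $\ell$.

There are finitely many nonabelian $N$, since $\Gamma$ has finitely many nonabelian composition factors. If such an $N$ is infinite, it lies in $\mathbf G^\circ(k)$. Modulo $\mathbf U$ it is then the image of a product of quasisimple factors. So $N$ is large and $N\times\mathbf U(k)$ is definable. Being a term of the lower central series of this group, $N$ is definable. Minimal normal subgroups inside $N'$ are nonabelian, since no nontrivial element of $N'$ commutes with all its conjugates. They are therefore definable, and so equal $N'$. The last assertion follows by symmetry.
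\end{proof}

Let $\bigoplus_i\chi_i$ be a faithful representation of $\Gamma$ of least dimension, with irreducible summands. It has at most $\log_2|\Gamma|$ summands. Choose a linear constituent $(\lambda_i,\zeta_i)$ of $\chi_i|_{A\times Z}$. Let $H_i$ be its stabilizer, and let $\Gamma_i\supseteq\mathbf G^\circ(k)$ be the stabilizer of $\zeta_i$. Apply Proposition~\ref{prop:one} to the Clifford correspondent of $\chi_i$ on $H_i$ and to the $N_j\subseteq H_i$, and induce to $\Gamma'$. We obtain a representation $\chi_i'$ of matching dimension that has the weight $\lambda_i'$. It is nontrivial on $N_j'$ whenever $\chi_i$ is nontrivial on $N_j$.

\begin{lemma}\label{lem:head}
There are a finite set $I$ of indices and a definable $\Gamma$-stable subgroup $W_1\le W$, defined over $\Q$ in characteristic $0$, with the following properties.
\begin{itemize}
\item[(a)] The orbits $\Gamma\lambda_i$, $i\in I$, generate an abstract group containing $W_1$, and $\Gamma$ acts on $W/W_1$ through a finite group $\Delta$.
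\item[(b)] For every admissible isomorphism, the $\chi_i'$ can be chosen so that every minimal normal subgroup in the kernel of $\bigoplus_{i\in I}\chi_i'$ lies in $A'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For finite $I$, apply Lemma~\ref{lem:cosets} to $\bigcup_{i\in I}\Gamma\lambda_i$, and let $K_I$ be the sum of the subgroups obtained. Choose $I$ with $\dim K_I$ largest. For any $i$, Lemma~\ref{lem:cosets}(a) shows that $K_I$ is finite modulo $K_{I\cup\{i\}}$. By maximality these groups are commensurable. So every orbit $\Gamma\lambda_i$ is finite modulo $K_I$. By faithfulness, the orbits together generate $W$.

In characteristic $0$, connectedness shows that the subspace $K_I$ contains $W_1=[W,\mathbf G^\circ]$. In characteristic $p$, let $W_1$ be generated by the orbits with $i\in I$. It is finite over $K_I$, hence definable. By saturation, the orbits of all the $\lambda_i$ in $W/W_1$ have bounded size. The action factors through $\Gamma/\mathbf U(k)$, which is finitely generated and so has finitely many subgroups of each finite index. This proves (a).

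(b) Enlarge $I$ so that each $N_j$ acts nontrivially in some $\chi_i$ with $i\in I$. For each of the finitely many possible groups $\Gamma_i$, also put in $I$ either $\dim\mathbf Z$ indices with that stabilizer, or all of them if there are fewer. Each Sylow subgroup of the character group $\widehat Z$ is generated by at most $\dim\mathbf Z$ of the orbits $\Gamma\zeta_i$. By the Chinese remainder theorem, $\widehat Z$ is a quotient of $\bigoplus_{i\in I}{}^*\Z[\Gamma/\Gamma_i]$, where ${}^*\Z$ is the ring of nonstandard integers.

We have $\widehat Z\cong({}^*\Z\otimes X)/(q\phi-1)$, where $X$ is the character lattice of $\mathbf Z$ and $\phi$ generates the Galois action. For each cyclotomic polynomial $\Phi_d$, the number $\Phi_d(q)$ is infinite. So ${}^*\Z/\Phi_d(q)$ contains $\Z$, and maps to a field of characteristic $0$. Tensor with that field and apply Galois conjugation. It follows that every eigenspace of $\phi$ in $X\otimes\C$ is a quotient of $\bigoplus_{i\in I}\C[\Gamma/\Gamma_i]$. The Frobenius over $k'$ has the same eigenspaces.

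Let $\ell\nmid e$ be a prime dividing $|Z'|$. The module $\widehat{Z'}/\ell$ is the reduction of one of these eigenspaces, and $\ell$ does not divide the order of the group acting. So this module is generated by the orbits of some $\Gamma_i'$-invariant elements $\xi_i$, $i\in I$. Let $\zeta_i'$ be a character of $Z'$ occurring in the representation of $H_i'$ that induces $\chi_i'$. For some $a\in\F_\ell$, the orbits of the $\zeta_i'+a\xi_i$ generate $\widehat{Z'}/\ell$. Indeed, a suitable minor is a nonzero polynomial in $a$ of degree at most $\dim\mathbf Z<\ell$.

The image of $\Gamma_i'$ modulo $\mathbf U[\mathbf G^\circ,\mathbf G^\circ]$ has a normal abelian Sylow $\ell$-subgroup, in which that of $Z'$ embeds. By averaging, $a\xi_i$ is therefore represented by a linear character of $\Gamma_i'$ of $\ell$-power order. Twist the inducing representation by these characters, for all such $\ell$ at once. This changes nothing on $A'$ or on the $N_j'$. Now (b) follows from Lemma~\ref{lem:socle}.
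\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Everything above applies to the pair $(k,k)$ as well as to $(k,k')$, and we use both.

Suppose first that $f$ is finite. Then $W$ has finite dimension over $\F_p$, and we enlarge $I$ until its orbits generate $W$. By Lemma~\ref{lem:j}(a), some admissible isomorphism takes $\F_p$ onto $\F_{p'}$. For it, $\bigoplus_{i\in I}\chi_i'$ is faithful. This proves the proposition with $g=0$. Now let $f$ be infinite.

\emph{Step 1: finitely many classes.} Fix $i\notin I$, and write $\dim\chi_i=a(t)$ with $a\in\Q[T]$. By varying the admissible isomorphism, we see that every element with the type of $\lambda_i$ over $k_0$ is a weight of a representation of $\Gamma$ of dimension $a(t)$, and likewise for $\Gamma'$ and $a(t')$. By saturation the same holds on a $k_0$-definable set containing $\lambda_i$, and on its image in $k'$. By saturation again, finitely many such sets $X_c$ and polynomials $a_c$, with $c\ge1$, account for all $i\notin I$.

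Treat $\bigoplus_{i\in I}\chi_i$ as one summand, of class $0$ and dimension $a_0(t)$. In characteristic $p$, let $X_0$ consist of the single tuple $(\lambda_i)_{i\in I}$. In characteristic $0$, take a $k_0$-definable set containing this tuple, chosen by the same saturation argument. In both cases each tuple of $X_0$ consists of weights of a representation of dimension $a_0(t)$ that satisfies Lemma~\ref{lem:head}(b) and whose weights generate a group containing $W_1$. The same holds over $k'$.

By Lemma~\ref{lem:cosets} we may subdivide the classes so that the weights in class $c$ lie in one of the cosets $x_c+K_c$ attached to $X_c$. Let $n_c$ be the number of summands in class $c$. Then $n_0=1$ and $\mf(\Gamma)=\sum_cn_ca_c(t)$.

\emph{Step 2: linearization.} Let $V\le A$ be the annihilator of $W_1$. A tuple of weights, together with its $\Delta$-translates, gives a linear map from $V$ to an $\F_p$-space $D_c$ of finite dimension. Call $(m_c)$ \emph{feasible} if $m_0=1$ and one can choose $m_c$ elements from each $x_c+K_c$ with zero common kernel on $V$. By faithfulness, $(n_c)$ is feasible.

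If one element is removed from such a choice, the others have a common kernel of finite dimension. By Lemma~\ref{lem:cosets}(b), some element of $X_c$ agrees with the removed one on that kernel, and can replace it. By internal induction we can replace all the elements. The corresponding representations have a faithful direct sum. Thus
\begin{equation}\label{eq:upper}
\mf(\Gamma)\le\sum_cm_ca_c(t)\quad\text{for every feasible }(m_c),
\end{equation}
and likewise over $k'$.

\emph{Step 3: a Presburger condition.} We find a Presburger formula $\Sigma$, true of $(f,(n_c))$, such that $\Sigma(f,(m_c))$ implies feasibility over $k$, and $\Sigma(f',(m_c))$ implies feasibility over $k'$.

In our choice for $(n_c)$, fix all elements of the classes with $n_c$ finite. In every other class, fix one element and subtract it from the rest. The differences solve a system with spaces $K_c$ on the common kernel $V_1$ of the fixed elements. We check below that its function $\theta$ takes finitely many values. Lemma~\ref{lem:clean} then gives finitely many further fixed elements and a system on $V_1/V_0$. Let $\Sigma$ say that $m_c=n_c$ in the finite classes, and that this last system satisfies the hypotheses of Lemma~\ref{lem:solve} when the other $n_c$ are replaced by $m_c$. This condition holds for $(n_c)$ and implies feasibility.

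It remains to show, for both systems, that $\dim V(B)=\alpha_Bf+\beta_B$, with finitely many possibilities for $(\alpha_B,\beta_B,(\dim B_c))$. We must also show that the same possibilities occur for suitable data over $k'$. In characteristic $p$ there are finitely many $B$, and everything is definable. We transport the data by the admissible isomorphism and apply Lemma~\ref{lem:groups}(a).

In characteristic $0$, the space $V$, the elements of $\Delta$ and the cosets are defined over $k_0$. They are therefore defined over an extension $\kappa\subseteq k$ of $\F_p$ of finite degree $r$. Choose a $\kappa$-basis of $k$ beginning with $1$, and use the trace-dual basis on the side of $V$. The bilinear maps become a direct sum of $f/r$ copies of one system of finite dimension over $\F_p$, and we may take the $x_c$ in the first copy. We can choose the basis so that the fixed elements and $V_0$ lie in finitely many copies. This gives the formula for $\dim V(B)$, with finitely many possibilities. The isomorphism of Lemma~\ref{lem:j}(a) carries $\kappa$ and these finitely many copies to $k'$. Adding the remaining copies gives the required data.

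\emph{Step 4: optimization.} Order $\Q[T]$ by the sign of the leading coefficient. The polynomial $\sum m_ca_c$ increases with each $m_c$. By Dickson's lemma, it has a least value on the solutions of $\Sigma(\nu,\cdot)$, for each $\nu\in\mathbb N$ for which there are solutions. The coefficients of this value are Presburger functions of $\nu$. So it equals $\nu g+h$, with $g,h\in\Q[T]$, on an arithmetic progression containing $f$ and $f'$.

By \eqref{eq:upper}, $\mf(\Gamma)\le fg(t)+h(t)$ and $\mf(\Gamma')\le f'g(t')+h(t')$. The coefficients of $fg+h$ and of $\sum n_ca_c$ are $O(\log q)$ and have bounded denominators. Evaluation at $t$ therefore preserves their order. Hence $fg(t)+h(t)\le\sum n_ca_c(t)=\mf(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any $g,h\in\Q[T]$, the sign of $fg(t)+h(t)$ is the sign of the leading coefficient of $fg+h$. It is thus the same for $\mathcal U$ and $\mathcal U'$. Applying Proposition~\ref{prop:compare} in both directions, we find that a formula $\mf=fg(t)+h(t)$ holding along $\mathcal U$ holds along every $\mathcal U'$ with the same basic sets.

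This formula therefore holds on some basic set in $\mathcal U$. Otherwise the basic sets in $\mathcal U$ and the set where it fails would lie in a common ultrafilter. If $k$ has characteristic $p$, we take the basic set inside $\{p\}\times\mathbb N$. For a principal ultrafilter, we take a single pair and a constant formula.

Every ultrafilter contains one of these basic sets, so finitely many of them cover all pairs $(p,f)$. Let $M$ exceed the primes arising from those chosen in positive characteristic. For $p\le M$ and a fixed parity of $f$, a polynomial in $q$ is also a polynomial in $p^{\lfloor f/2\rfloor}$. A common refinement of the Frobenius sets, and of the arithmetic progressions, gives the required partitions.
\end{proof}

\begin{thebibliography}{BMRS}
\bibitem[Ax]{Ax} J.~Ax, \emph{The elementary theory of finite fields}, Ann. of Math. 88 (1968).
\bibitem[AK]{AK} J.~Ax and S.~Kochen, \emph{Diophantine problems over local fields I}, Amer. J. Math. 87 (1965).
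\bibitem[BMRS]{BMRS} M.~Bardestani, K.~Mallahi-Karai, D.~Rumiantsau and H.~Salmasian, \emph{Polynomiality of the faithful dimension for nilpotent groups over finite truncated valuation rings}, arXiv:2204.12412.
\bibitem[BMS]{BMS} M.~Bardestani, K.~Mallahi-Karai and H.~Salmasian, \emph{Kirillov's orbit method and polynomiality of the faithful dimension of $p$-groups}, Compos. Math. 155 (2019).
\bibitem[Bo]{Bo} M.~Boyarchenko, \emph{Characters of unipotent groups over finite fields}, Selecta Math. 16 (2010).
\bibitem[CDM]{CDM} Z.~Chatzidakis, L.~van den Dries and A.~Macintyre, \emph{Definable sets over finite fields}, J. Reine Angew. Math. 427 (1992).
\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem[DM]{DM} F.~Digne and J.~Michel, \emph{Representations of finite groups of Lie type}, 2nd ed., Cambridge University Press, 2020.
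\bibitem[Du]{Du} M.~Duflo, \emph{Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques}, Acta Math. 149 (1982).
\bibitem[Ge]{Ge} P.~G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977).
\bibitem[GH]{GH} S.~Gurevich and R.~Hadani, \emph{The Weil representation in characteristic two}, Adv. Math. 230 (2012).
\bibitem[Ja]{Ja} A.~Jackson, \emph{A polynomial result for dimensions of irreducible representations of smooth affine group schemes over principal ideal local rings}, arXiv:2405.13724.
\bibitem[KM]{KM} N.~Karpenko and A.~Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. 172 (2008).
\bibitem[Kie]{Kie} C.~Kiefe, \emph{Sets definable over finite fields: their zeta-functions}, Trans. Amer. Math. Soc. 223 (1976).
\bibitem[Kin]{Kin} A.~D.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).
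\bibitem[Ko]{Ko} E.~Kowalski, \emph{Exponential sums over definable subsets of finite fields}, Israel J. Math. 160 (2007).
\bibitem[Lu]{Lu} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Princeton University Press, 1984.
\bibitem[Ma]{Ma} G.~Malle, \emph{Extensions of unipotent characters and the inductive McKay condition}, J. Algebra 320 (2008).
\bibitem[PS]{PS} A.~Pillay and A.~Stonestrom, \emph{An arithmetic algebraic regularity lemma}, arXiv:2412.11206.
\bibitem[SW]{SW} W.~Sawin and M.~M.~Wood, \emph{The moment problem for random objects in a category}, arXiv:2210.06279.
\bibitem[Sp]{Sp} B.~Sp\"ath, \emph{Inductive McKay condition in defining characteristic}, Bull. Lond. Math. Soc. 44 (2012); arXiv:1009.0463.
\end{thebibliography}

\end{document}
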